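\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[a4paper,margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\MSb}{$\overline{\mbox{MS}}$}
\newcommand{\als}{\alpha_{\rm s}}
\newcommand{\nf}{n_{\!f}}
\newcommand{\ep}{\varepsilon}
\newcommand{\z}[1]{\zeta_{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nn}{\nonumber}

\begin{document}
\setlength{\parskip}{0.2cm}

\begin{titlepage}
\noindent Claude. Autonomous unpublished manuscript
\vspace{3cm}
\begin{center}
{\Large\bf On Higgs decays to gluons beyond N$^{\bf 4}$LO}\\
\vspace{3cm}
{\large\bf Abstract}
\end{center}
In the heavy-top limit, the decay rate of the Higgs boson to gluons is known to
N$^4$LO. We derive two exact results for the underlying gluonic correlator
beyond this order. The first is a closed formula, valid to all orders, that
expresses the abelian contributions of skeleton type in terms of the photon self
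energy. These contributions include the whole tower $C_F^{\,n-1}\nf\,\als^n$.
The formula follows from Weyl consistency conditions and contains two constants,
which are fixed at NLO and NNLO. It reproduces the corresponding four- and
five-loop coefficients, and it reduces two six-loop colour factors to
coefficients of the vector correlator. The second result is the complete
$\pi$-dependent part of the six-loop (N$^5$LO) absorptive part for a general
gauge group, including the $\z4$ and $\z6$ terms that do not arise from analytic
continuation. The $\pi$-free remainder of the N$^5$LO coefficient is not
computed here.
\end{titlepage}

\section{Introduction}

After the decay to bottom quarks, $H\to gg$ is the largest hadronic decay mode
of the Higgs boson, and its QCD corrections almost double the lowest-order rate.
For a heavy top quark and $\nf$ massless flavours, the rate factorizes into a
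Wilson coefficient and the absorptive part of the correlator of two operators
$G^a_{\mu\nu}G_a^{\mu\nu}$. This absorptive part was obtained at NLO in
refs.~\cite{Inami,Djouadi}, at NNLO in ref.~\cite{CKS} and at N$^3$LO in
ref.~\cite{BC06}. The five-loop (N$^4$LO) term is due to Herzog, Ruijl, Ueda,
Vermaseren and Vogt \cite{HRUVV}.

Their result is still the highest complete order. Beyond it, the leading power
of $\nf$ is known to all orders \cite{Jamin}, and the scale logarithms and
kinematic $\pi^2$ terms follow from the renormalization group. Boito, London and
Nogueira have recently combined the large-$\nf$ term with Pad\'e approximants to
estimate the N$^5$LO correction \cite{BLN}. Six-loop calculations have now
reached the beta function of QED \cite{LLYZ}. The gluonic correlator is much
harder than a beta function at the same order, because its diagrams diverge
quartically \cite{HRUVV}.

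In this article we show that an infinite class of these diagrams need not be
computed at all: their sum is fixed, to all orders, by the photon self energy.
The relation is similar in spirit to the generalized Crewther relation
\cite{Crewther}. Our tool is the set of Weyl consistency conditions of Jack and
Osborn \cite{JO,Osborn}. These have been used, one tensor structure at a time,
to constrain beta functions, see in particular ref.~\cite{PT}. The connection of
their metric with the two-point function of marginal operators is discussed in
refs.~\cite{FGS,HMS}, and ref.~\cite{PZ} uses the gluonic correlator as input
for the flow of anomaly coefficients. Here we solve the conditions for the
correlator. To our knowledge the resulting formula is new.

We also determine all $\pi$-dependent terms of the N$^5$LO absorptive part, for
all colour factors. For this we apply the no-$\pi$ theorem of Baikov and
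Chetyrkin \cite{BC18,BC19}. The five-loop $\z4$ term of the correlator was
traced to the choice of coupling by Jamin and Miravitllas \cite{JM}, and the
$\pi$-dependent terms of the six-loop renormalization-group functions can be
found in refs.~\cite{BC18,VKKL}. Our results do not amount to a complete N$^5$LO
prediction for the decay rate.

Section \ref{sec:frame} fixes the notation and contains both derivations. The
all-order formula is presented in section \ref{sec:all}, where it is compared
with the known coefficients and expanded to six loops. The $\pi$-dependent
N$^5$LO terms are given in section \ref{sec:pi}. Section \ref{sec:sum}
summarizes the results and lists what is still missing.

\section{Theoretical framework and calculations}
\label{sec:frame}

\subsection*{The decay rate and the Euclidean correlator}

We use the normalization of ref.~\cite{HRUVV},
\begin{equation}
 \Gamma_{H\to gg}=\frac{\sqrt2\,G_{\rm F}}{M_{\rm H}}\,|C_1|^2\,
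 {\rm Im}\,\Pi^{GG},\qquad
 G\equiv\frac{4\pi}{N_A\,q^4}\,{\rm Im}\,\Pi^{GG}=1+\sum_{n\ge1}g_n\,a^n ,
\end{equation}
where $a=\als/(4\pi)$ is the \MSb\ coupling at $\mu^2=q^2=M_{\rm H}^2$, $C_1$ is
the Wilson coefficient and $N_A$ is the number of gluons. At space-like momenta
we write $\Pi^{GG}=N_AQ^4P/(4\pi^2)$ and define
\begin{equation}
 D=-\,Q^2\frac{dP}{dQ^2}\,,\qquad D\big|_{Q^2=\mu^2}=1+\sum_{n\ge1}d_n\,a^n .
\end{equation}
The coupling runs as $d\ln a/d\ln\mu^2=-b(a)$ with
$b=\sum_{n\ge0}\beta_na^{n+1}$, and $b^2D$ does not depend on $\mu$
\cite{Inami,BC06}. Therefore $\partial D/\partial\ln Q^2=-MD$, and the
continuation to time-like momenta gives
\begin{equation}
\label{cont}
 G=\frac{\sin\pi M}{\pi M}\,D=\Big(1-\z2M^2+\tfrac34\,\z4M^4-\ldots\Big)D\,,
 \qquad
 M a^n=\sum_{k\ge0}(n+2k+2)\,\beta_k\,a^{n+k+1}.
\end{equation}

Up to its normalization, the renormalized gluonic operator is the derivative of
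the bare Lagrangian with respect to $\ln a$ \cite{KSZ}. If the operator and the
function $\bar D$ are defined in the same way for another coupling $\bar a(a)$,
then
\begin{equation}
\label{jac}
 D(a)=\Big(\frac{d\ln\bar a}{d\ln a}\Big)^{\!2}\,\bar D(\bar a)\,.
\end{equation}

\subsection*{Abelian diagrams and their blocks}

For a single coupling, the existence of a gradient formula is no constraint. We
therefore consider an arbitrary number of photons $A^i_\mu$, coupled to massless
Dirac fermions $\chi_s$ with arbitrary charge vectors $q_s$. The Euclidean
Lagrangian is
\begin{equation}
\label{lag}
 {\cal L}=\frac{(a^{-1})_{ij}}{64\pi^2}\,F^i_{\mu\nu}F^j_{\mu\nu}
 +\sum_s\bar\chi_s\gamma_\mu\big(\partial_\mu+{\rm i}\,q_{si}A^i_\mu\big)\chi_s\,,
\end{equation}
where $a$ is now a symmetric matrix. Varying $a$ in the direction of a symmetric
matrix $X$ defines an operator $O_X$. The correlator of $O_X$ and $O_Y$ defines
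a bilinear form $D(X,Y)$, which we normalize to
\begin{equation}
 \langle X,Y\rangle=\tr\,(a^{-1}Xa^{-1}Y)
\end{equation}
in the free theory. For one photon, $D(a,a)$ is the abelian limit of the
function $D$ above.

The dependence of a diagram on the couplings and charges is described by its
{\em graph}. Each fermion loop with $2k$ photon vertices is shrunk to a point
carrying the tensor $t^{(2k)}=\sum_sq_s^{\otimes2k}$; odd ranks are excluded by
Furry's theorem. A photon line carries $a$. It carries $X$ instead if $O_X$ is
inserted on it, and $Xa^{-1}Y$ if both operators are. A self energy $\Pi$ is
closed to a graph by forming $\tr(X\Pi)$. For sufficiently many photons and
fermions the $t^{(2k)}$ are independent generic symmetric tensors, so different
graphs are linearly independent. An identity that holds for all theories
(\ref{lag}) thus holds graph by graph.

We say that two fermion loops belong to the same {\em block} if they cannot be
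separated by cutting two lines of the graph. A superscript $[k]$ denotes the
part of a quantity with $k$ blocks. The free theory has no block, and we call
the one-block graphs {\em skeletons}. Inserting a self energy with $k$ blocks
into a line adds $k$ blocks. The number of blocks can therefore be used as an
expansion parameter which is compatible with the renormalization of $a$.
Finally, we call a one-block bilinear form {\em split} if $X$ and $Y$ sit on
different lines in each of its graphs.

It is convenient to work first with the effective charge $a_V$, given by
\begin{equation}
\label{aV}
 a_V^{-1}=a^{-1}+\Pi\big|_{Q^2=\mu^2}\,,\qquad
 B\equiv\frac{da_V}{d\ln\mu^2}=a_V\,\psi\,a_V\,,
\end{equation}
where $\Pi$ is the \MSb-renormalized photon self energy. From here to
eq.~(\ref{key}) we write $a$ for $a_V$, and all quantities refer to this scheme
at $Q^2=\mu^2$. We define
\begin{equation}
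 f=\psi^{[1]},\qquad J(X,Y)=\tr\,(Xa^{-1}Yf)\,,\qquad
 f'(X,Y)=\partial_Y\tr\,(Xf)\,,
\end{equation}
where $\partial_Y$ is the derivative with respect to $a$ in the direction $Y$.
The form $f'$ is split.

We need two consequences of the skeleton expansion of QED \cite{JWB}. By the
Ward identities, the only subdivergences left in the sum of the diagrams of a
graph are those of photon self energies. A one-block self energy is hence a
single logarithm, $f\ln(\mu^2/k^2)$. Its insertion replaces $a$ on an internal
line by $B^{[1]}\ln(k^2/\mu^2)$, whichever diagram has been inserted. It follows
that
\begin{equation}
\label{hdef}
 \tr\,(X\psi^{[2]})=h(X,B^{[1]})\,,\qquad B^{[1]}=afa\,,
\end{equation}
with a split form $h$.

The second consequence concerns $D^{[1]}$. The graphs with both operators on one
line correspond to the one-loop correlator with a factor $f\ln(k^2/\mu^2)$ in
one of its two propagators. The remaining integral is the same for all of them,
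so that
\begin{equation}
\label{kdef}
 D^{[1]}=\kappa\,J+k
\end{equation}
with a number $\kappa$ and a symmetric split form $k$. The form $k$ contains the
difficult diagrams, in which the two operators are joined by a four-photon
amplitude.

\subsection*{Weyl consistency conditions}

We use the following results of refs.~\cite{JO,Osborn}. Let a massless
four-dimensional theory have marginal couplings $g^I$ with beta functions
$\beta^I$. Its counterterms for position-dependent couplings in curved space
define a function $\tilde A$ and coefficients $w$, $\chi^g$, $\chi^a$, $\chi^b$
and $S$ such that
\begin{align}
\label{wcc1}
 8\,\partial_I\tilde A&=\big(\chi^g_{IJ}+\partial_Iw_J-\partial_Jw_I\big)\beta^J,\\
\label{wcc2}
 {\cal L}_\beta S_{IJ}&=\chi^g_{IJ}+2\chi^a_{IJ}
 +2\,\partial_I\beta^K\chi^a_{KJ}+\beta^K\chi^b_{KIJ}\,,
\end{align}
where ${\cal L}_\beta$ is the Lie derivative. The two-point function $Q^4P_{IJ}$
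of the operators conjugate to the couplings obeys
\begin{equation}
\label{wcc3}
 \big(\mu\,\partial/\partial\mu+{\cal L}_\beta\big)P_{IJ}
 ={\rm const}\cdot\chi^a_{IJ}\,.
\end{equation}
These equations hold for any parametrization of the couplings. In general they
are modified by operators of dimension two and three. This does not happen for
eq.~(\ref{lag}): there is no gauge-invariant operator of dimension two, and the
fermion bilinears are excluded by chiral symmetry, flavour conservation, $C$ and
$P$. Parity also excludes $\theta$-terms. We shall use only the form of
eqs.~(\ref{wcc1}) -- (\ref{wcc3}), not their numerical factors.

Eq.~(\ref{wcc3}) identifies $\chi^a$ with a multiple of $D$, up to a Lie
derivative. Eliminating $\chi^g$ and rescaling $\tilde A$ to $A$, we obtain
\begin{equation}
\label{grad}
 \partial_XA=T(X,B)\,,\qquad T=D+\Omega+R\,.
\end{equation}
Here $\Omega$ is a multiple of the curl of $w$. The remainder $R$ consists of
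terms $\partial B\,\chi^a$, $B\,\chi^b$ and Lie derivatives along $B$.

In the free theory all coefficients arise from one photon loop, and they are
invariant under constant linear transformations of the $A^i_\mu$. Depending on
their rank, they are thus numerical multiples of
\begin{equation}
\label{free}
 \tr\,(a^{-1}X)\,,\qquad\langle X,Y\rangle\,,\qquad
 \tr\,(a^{-1}Xa^{-1}Ya^{-1}Z)\,.
\end{equation}
The first of these is a gradient. Hence $\Omega^{[0]}=0$ and
$T^{[0]}(X,Y)=\langle X,Y\rangle$. The one-block part of eq.~(\ref{grad}) then
reads $\partial_XA^{[1]}=\tr(Xf)$, which shows that $f'$ is symmetric.

The form $\Omega^{[1]}$ is antisymmetric. It is also split, because the
derivative of $w^{[1]}(X)$ acts on lines other than the one carrying $X$. The
form $R^{[1]}$ is built from $B^{[1]}=afa$ and the tensors (\ref{free}). Since
\begin{equation}
 \langle\partial_XB^{[1]},Y\rangle=2J(X,Y)+f'(X,Y)\,,\qquad
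 \tr\,(a^{-1}Xa^{-1}Ya^{-1}B^{[1]})=J(X,Y)\,,
\end{equation}
it is a combination of $J$ and $f'$. Together with eq.~(\ref{kdef}) this gives
\begin{equation}
 T^{[1]}=\rho_1J+\rho_2f'+k+\Omega^{[1]}
\end{equation}
with two numbers $\rho_1$ and $\rho_2$ that do not depend on the graph.

\subsection*{Solution for the skeleton graphs}

The two-block part of eq.~(\ref{grad}) is
$\partial_XA^{[2]}=\tr(X\psi^{[2]})+T^{[1]}(X,afa)$. We insert eq.~(\ref{hdef})
and use
\begin{equation}
 \tfrac12\,\partial_X\tr\,(afaf)=J(X,afa)+f'(X,afa)\,.
\end{equation}
With $c=\rho_1-\rho_2$, the result is
\begin{equation}
\label{two}
 \partial_X\Big[A^{[2]}-\tfrac12\,\rho_1\tr\,(afaf)\Big]=E(X,afa)\,,\qquad
 E=h+k-c\,f'+\Omega^{[1]}.
\end{equation}

Each graph in the square bracket consists of two blocks joined by two lines. The
derivative places $X$ on every line in turn, including these two. On the
right-hand side $X$ never sits on a joining line, because $E$ is split. By the
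linear independence of graphs, every graph in the bracket has coefficient zero.
Hence $E(X,afa)=0$.

The tensor $t^{(2)}$ occurs in $f$ only through the one-loop term
$\frac43\,t^{(2)}$. It does not occur in $E$, since a one-block graph with more
than one line has no vertex of valence two. The part of $E(X,afa)$ linear in
$t^{(2)}$ therefore gives $E(X,Y)=0$ for all $Y$. For $Y=X$ the antisymmetric
form drops out, and we arrive at
\begin{equation}
\label{key}
 k(X,X)=-\,h(X,X)+c\,f'(X,X)\,.
\end{equation}
This holds for every skeleton graph, with one and the same constant $c$.

We now specialize to one photon and $N$ fermions of unit charge, and let $a$
denote the \MSb\ coupling again. Define $p$ and $\tilde f$ by
\begin{equation}
\label{pf}
 p=\Pi^{[1]}\big|_{Q^2=\mu^2}\,,\qquad
 \frac{da}{d\ln\mu^2}=a^2\big(f+\tilde f+\ldots\big)\,,
\end{equation}
where $f$ and $\tilde f$ are the one- and two-block parts. Eq.~(\ref{aV}) gives
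$a_V=a-a^2p+\ldots$ and $\psi(a_V)=(f+\tilde f+\ldots)(1-a^2p'-\ldots)$, with
primes denoting $d/da$. Thus $f$ is the same function in both schemes, and
\begin{equation}
 f\,h(a,a)=\psi^{[2]}=\tilde f+a^2\,(pf'-fp')\,.
\end{equation}
The factor in eq.~(\ref{jac}) adds $-2a\,(ap)'$ to $D^{[1]}$. The continuation
(\ref{cont}) has no effect on one-block terms, since $M^2$ adds at least two
blocks. Eqs.~(\ref{kdef}) and (\ref{key}) then yield
\begin{equation}
\label{Gkc}
 G^{[1]}=-\,\frac{\tilde f+(a^2pf)'}{f}+\kappa\,af+c\,a^2f'\,.
\end{equation}

\subsection*{Even zeta values at six loops}

We return to a general simple gauge group and use two published results. Let the
dimension be $4-2\ep$, and normalize the loop integrals as in the $G$-scheme,
which differs from \MSb\ by a rational shift of $\ln\mu^2$.

(i) Through five loops, the poles and finite parts of massless propagator
integrals depend on $\pi$ only through the combinations
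\begin{equation}
\label{hat}
 \hat\zeta_3=\z3+\tfrac32\,\ep\,\z4+O(\ep^3)\,,\qquad
 \hat\zeta_5=\z5+\tfrac52\,\ep\,\z6+O(\ep^3)
\end{equation}
and three similar ones, which at $\ep=0$ reduce to $\z7$, $\z9$ and
$\z{5,3}-\frac{29}{12}\z8$ \cite{GGPP,BC19}. We call a rational polynomial in the
$\ep=0$ values of these five constants {\em $\pi$-free}.

(ii) Subtract the poles minimally, but treat the hatted constants as if they
were independent of $\ep$. In this scheme the renormalized propagator-type
functions through five loops and the anomalous dimensions through six loops are
$\pi$-free at $\ep=0$. The coefficients $\hat\beta_n$ are obtained from the
$\beta_n$ by dropping the even zeta values and putting hats on the odd ones
\cite{BC18,BC19}.

Let $\hat a$ and $\hat D$ refer to this scheme. By the renormalization-group
equation of $P$, the six-loop term of $\hat D$ requires only the six-loop
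additive anomalous dimension of $P$ and quantities with at most five loops.
Hence $\hat D$ is $\pi$-free through order $\hat a^5$. A rational shift of
$\ln\mu^2$ does not change this. All even zeta values in $D$ then arise from
eq.~(\ref{jac}).

Write $\ln\hat a=\ln a+\delta$ with $\delta=\sum_n\delta_n(\ep)\,a^n$, which is
regular at $\ep=0$. Differentiation with respect to $\ln\mu^2$ in $4-2\ep$
dimensions gives
\begin{equation}
 \big(\ep+b(a)\big)\big(1+a\,\delta'\big)=\ep+\hat b\big(a\,e^{\delta}\big)\,.
\end{equation}
As $\beta_0$, $\beta_1$ and $\beta_2$ are rational,
$\delta_1=\delta_2=\delta_3=0$. The next two orders read
\begin{equation}
 4\,\ep\,\delta_4=\hat\beta_3-\beta_3\,,\qquad
 5\,\ep\,\delta_5+3\,\beta_0\,\delta_4=\hat\beta_4-\beta_4\,.
\end{equation}
The coefficient $\beta_3$ is linear in $\z3$, and $\beta_4$ is linear in $\z3$,
$\z4$ and $\z5$ \cite{beta}. Let $\beta_n^{(k)}$ be the coefficient of $\z{k}$ in
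$\beta_n$. By eq.~(\ref{hat}), $\delta_4$ has no term of order $\ep$. The order
$\ep^0$ of the second equation is the known relation
$\beta_4^{(4)}=-\frac98\beta_0\beta_3^{(3)}$ \cite{BC18}, and its order $\ep$
fixes $\delta_5$. At $\ep=0$ we find
\begin{equation}
\label{del}
 \delta_4=\tfrac38\,\z4\,\beta_3^{(3)},\qquad
 \delta_5=\tfrac3{10}\,\z4\,\beta_4^{(3)}+\tfrac12\,\z6\,\beta_4^{(5)}.
\end{equation}
Eq.~(\ref{jac}) now takes the form
\begin{equation}
\label{Dhat}
 D(a)=\hat D(a)+8\,\delta_4\,a^4+\big(10\,\delta_5+9\,d_1\delta_4\big)\,a^5
 +O(a^6)\,.
\end{equation}

\section{Higgs decay to gluons: skeleton terms to all orders}
\label{sec:all}

The functions in eq.~(\ref{pf}) can be read off from the abelian colour factors
of the five-loop beta function \cite{beta} and of the four-loop vector
correlator \cite{BCKR}. In our normalization they are
\begin{align}
\label{fin}
 f={}&\tfrac43N\Big[1+3a-\tfrac32a^2-\big(\tfrac{69}2-\sigma N\big)a^3
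   +\big(\tfrac{4157}8+96\z3+\tau N\big)a^4\Big]+O(a^5)\,,\\[1mm]
 \tilde f={}&N^2\Big[-\tfrac{44}9a^2-\big(\tfrac{1352}{27}-\tfrac{704}9\z3\big)a^3
   +\big(\tfrac{5018}9+\tfrac{2144}3\z3-\tfrac{4640}3\z5\big)a^4\Big]\nn\\
 &-N^3\big(\tfrac{3520}9-\tfrac{2624}3\z3+256\z4+\tfrac{1280}3\z5\big)a^4
   +O(a^5)\,,\\[1mm]
\label{pin}
 p={}&N\Big[\tfrac{20}9+\big(\tfrac{55}3-16\z3\big)a
   -\big(\tfrac{286}9+\tfrac{296}3\z3-160\z5\big)a^2\nn\\
 &\qquad-\big(\tfrac{31}3-104\z3-1960\z5+2240\z7\big)a^3\Big]\nn\\
 &+N^2\big(\tfrac{6896}{27}-336\z3-64\z4+320\z5-\tfrac{512}3\z3^2\big)a^3
   +O(a^4)\,,
\end{align}
where $\sigma=\frac{176}3-128\z3$ and $\tau=-1040-1280\z3+3200\z5$ are
light-by-light contributions.

The two constants in eq.~(\ref{Gkc}) follow from the $T_F\nf$ term of $g_1$
\cite{Inami,Djouadi} and the $C_FT_F\nf$ term of $g_2$ \cite{CKS,HRUVV}:
\begin{equation}
 -\tfrac{40}9+\tfrac43\,\kappa=-\tfrac{28}3\,,\qquad
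 -58+48\z3+4\kappa+4c=-\tfrac{262}3+48\z3\,.
\end{equation}
Hence $\kappa=c=-11/3$, and to all orders in the coupling
\begin{equation}
\label{main}
 \boxed{\;G^{[1]}=-\,\frac1f\left[\,\tilde f+\frac{d}{da}\big(a^2pf\big)\right]
 -\frac{11}3\,a\,\frac{d}{da}\big(af\big)\;}
\end{equation}
This is the first main result of this article.

For a general gauge group, the coefficient of $Na^n$ in eq.~(\ref{main}) is that
of $C_F^{\,n-1}T_F\nf$ in $g_n$, since this is the only colour factor with one
quark loop that survives in the abelian limit. For $n=4$ and $5$, the
coefficient of $N^2a^n$ is that of $C_F^{\,n-4}\Delta_{FF}$, where
\begin{equation}
 \Delta_{AA}=\frac{d_A^{abcd}d_A^{abcd}}{N_A}\,,\qquad
 \Delta_{FA}=\nf\,\frac{d_F^{abcd}d_A^{abcd}}{N_A}\,,\qquad
 \Delta_{FF}=\nf^2\,\frac{d_F^{abcd}d_F^{abcd}}{N_A}\,.
\end{equation}
From $n=6$ on, eq.~(\ref{main}) also contains higher invariants of the quark
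representation.

To expand the formula we need the ratios
\begin{align}
 f'/f={}&3-12a-(63-3\sigma N)\,a^2
   +\big(2353+384\z3+(4\tau-12\sigma)N\big)a^3+\ldots\,,\\
 \tilde f/f={}&N\Big[-\tfrac{11}3a^2-\big(\tfrac{239}9-\tfrac{176}3\z3\big)a^3
   +\big(\tfrac{1477}3+360\z3-1160\z5\big)a^4\Big]\nn\\
 &-N^2\big(\tfrac{880}3-656\z3+192\z4+320\z5\big)a^4+\ldots\,.
\end{align}
At four and five loops this leads to
\begin{align}
 g_3\big|_{C_F^2T_F\nf}&=\tfrac{442}3+384\z3-640\z5\,,\\
 g_4\big|_{C_F^3T_F\nf}&=\tfrac{2068}3-776\z3-9120\z5+11200\z7\,,\\
 g_4\big|_{\Delta_{FF}}&=-\tfrac{68096}{27}+\tfrac{39424}9\z3+512\z4-1280\z5
   +\tfrac{2560}3\z3^2\,.
\end{align}
With $T_F=1/2$ and $\z4=\frac25\z2^2$, all twelve terms agree with section 3 of
ref.~\cite{HRUVV}. None of them was used to fix $\kappa$ or $c$. This agreement
tests eq.~(\ref{main}), and it confirms two colour factors of the five-loop
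calculation by an independent method.

Let the next terms of $p$ and $\tilde f$ be $(Np_4+N^2p_4^{\rm L})\,a^4$ and
$(N^2\tilde f_5+N^3\tilde f_5^{\rm L})\,a^5$. Then the six-loop coefficients are
\begin{align}
\label{six1}
 g_5\big|_{C_F^4T_F\nf}={}&-6p_4-\tfrac34\tilde f_5
   -\tfrac{92897}6-4712\z3-7440\z5+6720\z7\,,\\
\label{six2}
 g_5\big|_{C_F\Delta_{FF}}={}&-6p_4^{\rm L}-\tfrac34\tilde f_5^{\rm L}
   +\tfrac{280288}9+\tfrac{157664}3\z3-384\z4-\tfrac{325760}3\z5-5632\z3^2\,.
\end{align}
The right-hand sides involve only quantities that enter the six-loop $R$-ratio.
We cannot evaluate them completely yet. The coefficients $\tilde f_5$ and
$\tilde f_5^{\rm L}$ belong to subsets of the diagrams of ref.~\cite{LLYZ},
where the totals for each power of $N$ are given. We know of no published result
for the five-loop constants $p_4$ and $p_4^{\rm L}$.

\section{Higgs decay to gluons: the $\pi$-dependent terms at N$^5$LO}
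\label{sec:pi}

Eqs.~(\ref{del}) and (\ref{Dhat}) give the $\pi$-dependent parts of the
Euclidean coefficients,
\begin{equation}
\label{dpi}
 d_4^{\,\pi}=3\,\z4\,\beta_3^{(3)},\qquad
 d_5^{\,\pi}=\z4\Big(3\,\beta_4^{(3)}+\tfrac{27}8\,d_1\,\beta_3^{(3)}\Big)
 +5\,\z6\,\beta_4^{(5)},
\end{equation}
with $d_1=\frac{73}3C_A-\frac{28}3T_F\nf$. In the basis of section
\ref{sec:frame}, $d_5$ contains neither $\z8$ nor products of even and odd zeta
values. The colour decomposition of $d_5^{\,\pi}$ is listed in table
\ref{tab:pi}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|rr||l|rr}
 & $\z4$ & $\z6$ & & $\z4$ & $\z6$\\ \hline
 $C_A^5$ & $-24941/54$ & $-5225/9$ & $C_F^2N^3$ & $29792/9$ & $0$\\
 $C_A^4N$ & $115184/27$ & $6150$ & $C_AN^4$ & $-640/27$ & $0$\\
 $C_A^3C_FN$ & $-5548$ & $-43600/3$ & $C_FN^4$ & $-128/9$ & $0$\\
 $C_A^2C_F^2N$ & $-21673/9$ & $64100/3$ & $C_A\Delta_{AA}$ & $37988$ & $-77000/3$\\
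 $C_AC_F^3N$ & $5696$ & $-37400/3$ & $N\Delta_{AA}$ & $-42928/3$ & $20000/9$\\
 $C_F^4N$ & $-384$ & $0$ & $C_A\Delta_{FA}$ & $-264392/3$ & $337600/9$\\
 $C_A^3N^2$ & $23990/9$ & $-11000/3$ & $C_F\Delta_{FA}$ & $1280$ & $32000/3$\\
 $C_A^2C_FN^2$ & $83908/9$ & $8000/3$ & $N\Delta_{FA}$ & $92576/3$ & $-6400/9$\\
 $C_AC_F^2N^2$ & $-97532/9$ & $-22000/3$ & $C_A\Delta_{FF}$ & $82384/3$ & $11200/9$\\
 $C_F^3N^2$ & $-2144$ & $23200/3$ & $C_F\Delta_{FF}$ & $5120$ & $-64000/3$\\
 $C_A^2N^3$ & $-30904/27$ & $1600/9$ & $N\Delta_{FF}$ & $-8000$ & $6400/3$\\
 $C_AC_FN^3$ & $-19792/9$ & $0$ & & &
\end{tabular}
\caption{\label{tab:pi} The coefficients of $\z4$ and $\z6$ in the six-loop
Euclidean coefficient $d_5$, with $N=T_F\nf$. All other colour factors of $d_5$
are $\pi$-free.}
\end{table}

We now add the terms due to the continuation (\ref{cont}), which follow from
lower orders in the standard way \cite{BC06}. The N$^5$LO coefficient is
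$g_5=g_5^{\,\pi}+\bar g_5$, where $\bar g_5$ is $\pi$-free and
\begin{align}
\label{g5}
 g_5^{\,\pi}={}&-\z2\Big[30\beta_0^2d_3+64\beta_0\beta_1d_2
   +\big(66\beta_0\beta_2+35\beta_1^2\big)d_1
   +66\beta_0\beta_3+74\beta_1\beta_2\Big]\nn\\
 &+\z4\Big[270\beta_0^4d_1+873\beta_0^3\beta_1
   +3\beta_4^{(3)}+\tfrac{27}8d_1\beta_3^{(3)}\Big]+5\,\z6\,\beta_4^{(5)}.
\end{align}
Here $d_2$ and $d_3$ are the coefficients $g_2$ and $g_3$ of ref.~\cite{HRUVV}
without their $\z2$ terms. Eq.~(\ref{g5}) holds for any simple compact gauge
group and is our second main result. For QCD it reads
\begin{align}
\label{g5qcd}
 g_5^{\,\pi}={}&-\z2\Big(\tfrac{23893403728}9-715208736\,\z3+100623600\,\z5\Big)
   +408905244\,\z4-1440450\,\z6\nn\\
 &+\nf\Big[\z2\Big(\tfrac{22405618228}{27}-\tfrac{1342316800}9\z3
   +\tfrac{38429600}3\z5\Big)
   -\tfrac{6748167227}{54}\z4+\tfrac{6794975}{27}\z6\Big]\nn\\
 &-\nf^2\Big[\z2\Big(\tfrac{861518998}9-\tfrac{298392464}{27}\z3
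   +\tfrac{3995200}9\z5\Big)
   -\tfrac{401309573}{27}\z4+\tfrac{1908800}{81}\z6\Big]\nn\\
 &+\nf^3\Big[\z2\Big(\tfrac{1230709130}{243}-\tfrac{28842112}{81}\z3
   +\tfrac{60800}{27}\z5\Big)
   -\tfrac{69169784}{81}\z4+\tfrac{2300}9\z6\Big]\nn\\
 &-\nf^4\Big[\z2\Big(\tfrac{9850216}{81}-\tfrac{136640}{27}\z3\Big)
   -\tfrac{636952}{27}\z4\Big]\nn\\
 &+\nf^5\Big[\z2\Big(\tfrac{2280640}{2187}-\tfrac{2560}{81}\z3\Big)
   -\tfrac{2240}9\z4\Big].
\end{align}

One order lower, the same derivation gives $36\beta_0^4+\frac65\beta_3^{(3)}$
for the coefficient of $\z2^2$ in $g_4$. This yields, for example, $292556/45$
for $C_A^4$ and $1408/5$ for $\Delta_{AA}$, as found in ref.~\cite{HRUVV}.

At six loops, table \ref{tab:pi} can be compared with eqs.~(\ref{six1}) and
(\ref{six2}). The effective charge is $\pi$-free as a function of $\hat a$, so
eq.~(\ref{del}) gives the $\pi$-dependent parts $\frac{192}5\z4$ of $p_4$ and
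$-512\z4+\frac{6400}3\z6$ of $p_4^{\rm L}$. The six-loop relations of
ref.~\cite{BC19} give $\frac{1024}5\z4$ for $\tilde f_5$ and
$-\frac{9728}3\z4+\frac{102400}9\z6$ for $\tilde f_5^{\rm L}$. The resulting
values, $-384\z4$ and $5120\z4-\frac{64000}3\z6$, are those in the table. Both
sides rely on the no-$\pi$ theorem, so this comparison is a consistency check.

The numerical contribution of eq.~(\ref{g5qcd}) to the coefficient of $\als^5$
in $G$ is
\begin{align}
 \frac{g_5^{\,\pi}}{(4\pi)^5}={}&-8563.05+3053.87\,\nf-383.905\,\nf^2
   +21.4026\,\nf^3\nn\\
 &-0.524939\,\nf^4+0.00441497\,\nf^5\,.
\end{align}
For the physical case $\nf=5$, with the lower orders from ref.~\cite{HRUVV} and
the new kinematic term underlined,
\begin{align}
 G={}&1+3.9523\,\als+6.9555\,\als^2-6.8518\,\als^3-75.259\,\als^4\nn\\
 &+\Big(\frac{\bar g_5}{(4\pi)^5}+2.23-\underline{532.54}\,\Big)\,\als^5
 +\ldots\,.
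\end{align}
The known part, $-530.31$, is not an estimate of the full coefficient. At the
previous order a kinematic term of $-164.8$ is accompanied by a Euclidean term
of $+89.6$ \cite{HRUVV}, and a similar cancellation may occur at N$^5$LO.

\section{Summary}
\label{sec:sum}

We have extended the exact knowledge of the correlator for $H\to gg$ beyond five
loops in two directions. Eq.~(\ref{main}) expresses its abelian skeleton part,
to all orders, in terms of the photon self energy. For these colour factors no
quartically divergent diagram has to be evaluated beyond NNLO. The formula
reproduces the known results at N$^3$LO and N$^4$LO, including a quartic colour
factor, and leads to eqs.~(\ref{six1}) and (\ref{six2}) at N$^5$LO.
Eq.~(\ref{g5}) gives every $\pi$-dependent term of the N$^5$LO coefficient for a
general gauge group.

A complete N$^5$LO decay rate still requires the $\pi$-free coefficient
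$\bar g_5$, of which only the $\nf^5$ term is known \cite{Jamin}, and the
corresponding correction to $C_1$. We therefore do not quote a new value or a
smaller uncertainty for $\Gamma_{H\to gg}$. The present results provide exact
conditions on any future six-loop calculation, and they leave $\bar g_5$ as the
only part of the correlator that estimates such as that of ref.~\cite{BLN} have
to model.

\end{document}
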